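# Quantum-critical dynamics of the Ising chain off the critical coupling: an exact expansion that is smooth but not analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the finite temperature dynamics of the transverse-field Ising chain, in its continuum limit, as a function of the ratio $G/T$ of the signed gap to the temperature. The absorptive part of the dynamic susceptibility and the relaxation rate, known exactly at $G=0$, are obtained in closed form through second order in $G/T$. We prove that the absorptive part is infinitely differentiable at $G=0$ and analytic at every other value of $G$. At $G=0$ it is not analytic: for almost every wavevector and frequency, its Taylor series diverges, with coefficients of order $\sqrt{n!}$ up to exponential factors. The quantum critical point therefore leaves an essential singularity in the real-frequency response at every non-zero temperature, although the static susceptibility is analytic there.

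## I. INTRODUCTION

Take the Ising chain in a transverse field,
$$
\mathcal H=-J\sum_i\left(g\,\sigma_{x,i}+\sigma_{z,i}\sigma_{z,i+1}\right),
$$
close to its quantum critical point $g=1$. Its continuum limit has two energy scales, the temperature $T$ and the signed gap $G=2J(1-g)$. Up to normalization, the susceptibility $\chi(k,\omega)$ of $\sigma_z$ is a universal function of $k/T$, $\omega/T$ and $G/T$. Sachdev [1] found this function on the line $G=0$ and extracted from it the relaxation rate
$$
\Gamma_R=2T\tan\frac{\pi}{16},\qquad \Gamma_R^{-1}\equiv-i\,\partial_\omega\ln\chi(0,\omega)\big|_{\omega=0}.
$$
The present paper is about the dependence on $G/T$ in the surrounding quantum-critical region.

Several other aspects of this crossover are understood. The equal-time correlation length and amplitude are known for all $G/T$ and are analytic at $G=0$ [2]. It was argued in Ref. [2] that all properties share this analyticity, because a chain has no phase transition at $T>0$. The dynamics at $T\ll|G|$ has a semiclassical description [3]. For general $G/T$ there are differential equations [4], integral equations [5], form factor resummations [6] and Fredholm determinants [7]. To my knowledge, none of these has produced the corrections to $\Gamma_R$.

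The closest work is that of Csépányi, Del Vecchio Del Vecchio, Doyon and Kormos [8]. They found by hydrodynamic arguments, supported by numerics, that the asymptotic decay rate along time-like rays has a $|G|\ln|G|$ cusp. Such a rate locates a singularity at complex frequency. It does not tell us whether the response at a real frequency is singular in $G$. We shall see that the cusp is absent from every finite derivative of the absorption, but that analyticity fails nonetheless.

We set $\hbar$, $k_B$ and the velocity to unity, and also $2\pi T=1$ unless $T$ is displayed. Write
$$
m=\frac{G}{2\pi T},\qquad \alpha=\frac{\omega+k}{2},\qquad \alpha'=\frac{\omega-k}{2},\qquad \operatorname{Im}\chi(k,\omega)=\sinh(\pi\omega)\,S(k,\omega).
$$
The following three statements will be proved for the continuum theory, starting from the known facts listed in Section II.

**(A) Regularity.** For real $k$ and $\omega$, the function $S$ is real-analytic at every $m\neq0$ and infinitely differentiable at $m=0$. The static susceptibility $\chi(k,0)$ is analytic at $m=0$. Hence $S$ and $\Gamma_R$ have asymptotic expansions in $m$ to all orders. We write $S\sim\sum_nS_nm^n$.

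**(B) The first two corrections.** With $S_0\propto|\Gamma(\frac1{16}+i\alpha)\Gamma(\frac1{16}+i\alpha')|^2$ and $\Lambda(\alpha)={}_3F_2(\frac12,\frac12,\frac1{16}+i\alpha;1,\frac18;1)$,
$$
S=S_0+\frac{\pi m}{2}S_0\operatorname{Re}\big[\Lambda(\alpha)\Lambda(\alpha')\big]-\frac{m^2}{8}\partial_k^2S_0+O(m^3). \tag{1}
$$
The relaxation rate is
$$
\Gamma_R=2T\tan\frac\pi{16}\left[1-\frac{\Lambda^2}{4(1+\sin\frac\pi8)}\frac GT+\left(\frac{\Lambda^4}{16(1+\sin\frac\pi8)}-\frac1{64\sin^2\frac\pi{16}}\right)\frac{G^2}{T^2}+O\!\left(\frac{G^3}{T^3}\right)\right], \tag{2}
$$
where
$$
\Lambda=\Lambda(0)=\frac{\sqrt\pi\,\Gamma(\frac1{16})\Gamma(\frac9{16})}{\Gamma(\frac34)^2\,\Gamma(\frac5{16})^2}\approx3.519. \tag{3}
$$
The bracket in (2) is approximately $1-2.24\,G/T+6.52\,(G/T)^2$.

**(C) Divergence.** The quantity
$$
\limsup_{n\to\infty}\left(|S_n(k,\omega)|/\sqrt{n!}\right)^{1/n}
$$
is finite for all real $(k,\omega)$, and strictly positive for Lebesgue-almost all of them. At those points the series has zero radius of convergence, and $\chi(k,\omega)$ is not analytic at $G=0$.

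The null set left out of (C) is not identified. In particular, I have not proved that the series for $\Gamma_R$ itself, which involves only $k=\omega=0$, diverges.

Section II recalls the exact series for the correlator outside the light cone. Section III solves the massless problem in a form suited to perturbation, and Section IV uses this solution to carry the massive series through the light cone. Statements (A), (B) and (C) are proved in Sections V, VI and VII. Throughout, $c$ and $\delta$ denote large and small positive constants that may change from line to line.

## II. THE CORRELATOR OUTSIDE THE LIGHT CONE

It is convenient to separate the two spins by half the thermal circle. Let
$$
C(x,t)=\langle\sigma(x,t-i\pi)\,\sigma(0,0)\rangle,\qquad u=t-x,\quad v=t+x .
$$
The fluctuation-dissipation theorem and the Kubo formula give
$$
S=\frac12\iint du\,dv\,e^{i\alpha u+i\alpha'v}\,C,\qquad \chi(k,0)=\int dx\int_{-\pi}^{\pi}d\tau\,e^{-ikx}C(x,i\tau),\qquad \Gamma_R=\frac{\chi(0,0)}{\pi S(0,0)}. \tag{4}
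$$
We use three known facts.

*(i) The form factor series* [9–11]. Let $E_n=\sqrt{n^2+m^2}$ for $n\ne0$ and $E_0=m$. For $x>|\operatorname{Re}t|$,
$$
C=\mathcal A\,e^{-x\mathcal E}\sum_{\substack{I\subset\mathbb Z\\|I|\text{ even}}}\ \prod_{n\in I}a_n\prod_{\substack{n<n'\\ n,n'\in I}}\left(\frac{n-n'}{E_n+E_{n'}}\right)^2, \tag{5}
$$
$$
a_n=(-1)^n\frac{E_n+m}{2E_n}W(E_n)\,e^{-xE_n+nt},\qquad W(E)=\prod_{j\ge1}\left[\frac{(j-\frac12)(E+E_j)}{j\,(E+E_{j-1/2})}\right]^2 .
$$
For $m>0$ this follows from Eqs. (2.12)–(2.19) of Ref. [10]. The leg factor $e^{2\kappa}$ of that paper is the exponential of the Poisson integral of $\ln\tanh(\pi\sqrt{q^2+m^2})$, evaluated at $q=iE$. The product formula for $\tanh$ turns it into $\pi(E+m)W(E)$. The paramagnet of mass $m>0$ is given by the same sum over odd $|I|$.

*(ii) The prefactor* [2]. The equal-time amplitude $\mathcal A$ and inverse correlation length $\mathcal E$ are positive and analytic for all real $m$, and satisfy
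$$
\mathcal E=\frac18-\frac m2+\sum_{j\ge1}\Big(E_{j-1/2}-E_j+\frac12\Big),\qquad m\,\partial_m\ln\mathcal A=\frac14-(\partial_m\mathcal E)^2. \tag{6}
$$
These formulas give $\mathcal E(-m)=\mathcal E(m)+m$ and $\mathcal A(-m)=\mathcal A(m)W(m)$. Also $W(m)W(-m)=1$. Adding or removing the mode $n=0$ therefore converts the odd sum into (5) with $m$ replaced by $-m$. So (5) holds for both signs of $m$.

*(iii) General properties.* The Euclidean correlator is even in $x$ and real-analytic at non-coincident points, and the real-time correlator is its analytic continuation in $t$. Thus $C$ is the analytic continuation of (5), and is even in $x$ and in $t$.

Put $\zeta_n=E_n+n$, so that $(n-n')/(E_n+E_{n'})=(\zeta_n-\zeta_{n'})/(\zeta_n+\zeta_{n'})$. Schur's Pfaffian identity gives
$$
C=\mathcal Ae^{-x\mathcal E}\det\left(\delta_{nn'}+a_n\frac{n-n'}{E_n+E_{n'}}\right). \tag{7}
$$
For $m>0$, Cauchy's determinant identity gives
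$$
F_\pm\equiv C(m)\pm C(-m)=\mathcal Ae^{-x\mathcal E}\det(1\pm K),\qquad K_{nn'}=\frac{2g_ng_{n'}}{\zeta_n+\zeta_{n'}},\quad g_n^2=\zeta_na_n. \tag{8}
$$

For any matrix of this form, let $Z=\operatorname{diag}(\zeta_n)$ and $\tilde g=Z^{-1}g$. Then $ZK+KZ=2gg^T$, so $Z^{-1}(1\mp K)Z=1\pm K\mp2\tilde gg^T$. Taking determinants,
$$
\frac{\det(1\mp K)}{\det(1\pm K)}=1\mp2g^T(1\pm K)^{-1}\tilde g. \tag{9}
$$

Since $a_n\propto\exp(u\zeta_n/2-vm^2/2\zeta_n)$, we have $\partial_uK=\frac12gg^T$ and $\partial_vK=-\frac12m^2\tilde g\tilde g^T$. It follows that $\partial_u\partial_v\ln\det(1+K)=\frac14m^2(y^2-y)$, where $y=g^T(1+K)^{-1}\tilde g$. Combining this with (9),
$$
F_+\,\partial_u\partial_vF_+-\partial_uF_+\,\partial_vF_+=\frac{m^2}{16}\left(F_-^2-F_+^2\right). \tag{10}
$$
This is the known bilinear form of the sinh-Gordon equation [4,12].

## III. THE MASSLESS PROBLEM

At $m=0$ we have $W(p)=W_0(p)\equiv\Gamma(p+\frac12)^2/\pi\Gamma(p+1)^2$. The modes $n=p>0$ have weight
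$$
b_p(u)=\tfrac12W_0(p)(-e^u)^p,
$$
and the modes $n=-p$ have weight $b_p(-v)$. In this section $Z=\operatorname{diag}(p)$, $g_p^2=p\,b_p(u)$ and $K^0_{pp'}=2g_pg_{p'}/(p+p')$, so that $\partial_uK^0=gg^T$. We begin with $u$ large and negative, where $K^0$ is small.

Define
$$
z=\frac{e^u}{1+e^u},\qquad Y_\xi(u)={}_2F_1(\tfrac12,\tfrac12;1-\xi;z),\qquad \phi(u)=Y_0(u).
$$
Thus $\phi$ is $2/\pi$ times a complete elliptic integral.

The residue of $Y_\xi$ at $\xi=p$ is a multiple of $z^p\,{}_2F_1(p+\frac12,p+\frac12;p+1;z)$. By Euler's transformation [13] it equals $2g_p^2Y_{-p}$. Partial fractions in $\xi$, applied at each order in $z$, give
$$
Y_\xi=1-2\sum_{p\ge1}\frac{g_p^2\,Y_{-p}}{p-\xi}. \tag{11}
$$
Setting $\xi=-p'$ shows that $(1+K^0)^{-1}g$ has components $g_pY_{-p}$. The $1/\xi$ term of (11) then gives $\partial_u\ln\det(1+K^0)=\sum_pg_p^2Y_{-p}=-z/8$. Together with (9),
$$
\det(1+K^0)=(1+e^u)^{-1/8},\qquad \det(1-K^0)=\phi(u)(1+e^u)^{-1/8}. \tag{12}
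$$

We also need the resolvent. Let $(e_\xi)_p=g_p/(p-\xi)$ and $N=e_\xi^T(1+K^0)^{-1}e_{\xi'}$. From $\partial_ue_\xi=\frac12(g+\xi e_\xi)$ and (11),
$$
\partial_uN=\tfrac12(\xi+\xi')N+\tfrac14(1-Y_\xi Y_{\xi'}). \tag{13}
$$
The combination that will occur is
$$
\mathcal M(\xi,\xi';u)\equiv(Ze_\xi)^T(1+K^0)^{-1}e_{\xi'}=\frac{1-Y_{\xi'}}2+\frac\xi4\int_0^\infty ds\,e^{(\xi+\xi')s/2}\big[1-Y_\xi Y_{\xi'}\big](u-s). \tag{14}
$$
The right side is holomorphic in the whole strip $|\operatorname{Im}u|<\pi$. We estimate it there for $|\xi|,|\xi'|\le\frac18$.

If $\operatorname{Re}u\le0$, then $\operatorname{Re}z\le\frac12$, and Euler's integral gives $Y_\xi=1+O(e^{\operatorname{Re}u})$. Hence
$$
\mathcal M=O(e^{\operatorname{Re}u}),\qquad \operatorname{Re}u\le0. \tag{15}
$$

If $\operatorname{Re}u\ge0$, we use the connection formula [13]
$$
Y_\xi(u)=\frac{\Gamma(1-\xi)\Gamma(-\xi)}{\Gamma(\frac12-\xi)^2}\,Y_{-\xi}(-u)+\frac{e^{\xi u}}{\sin\pi\xi}\,Y_\xi(-u).
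$$
Let $Y_\xi^\infty(u)$ be the right side with both functions $Y(-u)$ replaced by 1. The poles at $\xi=0$ cancel, so $|Y^\infty_\xi|\le c(1+|u|)e^{|\xi u|}$ for all complex $u$. The maximum principle on $|\xi|=\frac18$ gives $Y_\xi-Y^\infty_\xi=O(e^{-7\operatorname{Re}u/8})$.

Define $N^\infty$ by
$$
N-N^\infty=\frac14\int_0^\infty ds\,e^{-(\xi+\xi')s/2}\big[Y_\xi Y_{\xi'}-Y^\infty_\xi Y^\infty_{\xi'}\big](u+s).
$$
It solves (13) with $Y^\infty$ in place of $Y$, and so extends to an entire function of $u$. Put $\mathcal M^\infty=\frac12(1-Y^\infty_{\xi'})+\xi N^\infty$. For $|\xi|,|\xi'|\le\rho\le\frac18$ we obtain
$$
\mathcal M-\mathcal M^\infty=O(e^{-\operatorname{Re}u/2})\quad(\operatorname{Re}u\ge0),\qquad |\mathcal M^\infty|\le c(1+|u|)^3e^{2\rho|u|}\quad(u\in\mathbb C). \tag{16}
$$
The Taylor coefficients of $\mathcal M^\infty$ in $\xi$ and $\xi'$ are polynomials in $u$.

## IV. THROUGH THE LIGHT CONE

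We now write the massive determinant (7) as two massless ones coupled by a rapidly convergent kernel. The idea of gluing hypergeometric blocks in this way is borrowed from the theory of isomonodromic tau functions [14].

Let $0<\rho\le\frac18$, and let $m$ be complex with $|m|\le\rho/8$. We regard functions of $p,p'$ as functions of $1/p,1/p'$ on the bidisc $|1/p|,|1/p'|\le2/\rho$. The function $E(p)=p\sqrt{1+m^2/p^2}$ is odd, so
$$
\Delta(p,p')=\frac{E(p)+E(p')}{p+p'}
$$
is holomorphic on the bidisc. Its power series gives $|\Delta-1|<\frac14$. It obeys $\Delta(p,p')\Delta(-p,p')=1$ and $\Delta(p,-p)=p/E(p)$.

Define $U$, with $U(\infty)=1$, by
$$
U(p)^2=\frac{E(p)+m}{E(p)}\,e^{-x(E(p)-p)}\prod_{j\ge1}\frac{\Delta(p,j)^2}{\Delta(p,j-\frac12)^2}.
$$
The product converges because $\ln\Delta$ is Lipschitz in $1/p'$. We have
$$
|U|\le ce^{\rho|x|},\qquad a_p=b_p(u)U(p)^2,\qquad a_{-p}=b_p(-v)U(p)^2,\qquad U(p)U(-p)=\frac p{E(p)}.
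$$

The last identity is the important one. It says that $\Theta=U(p)U(p')/\Delta(p,p')$ equals 1 on $p+p'=0$. Therefore
$$
B_0(p,p')=(\Theta-1)\frac{p-p'}{p+p'}-1
$$
is holomorphic on the bidisc.

Order the modes as $n>0$, $n<0$, $n=0$, and move one factor of $U$ to the right by a similarity transformation. The matrix in (7) becomes $1+\mathsf b(\mathsf T+B)$, where
$$
\mathsf b=\operatorname{diag}\big(b(u),b(-v),a_0\big),\qquad \mathsf T=\operatorname{diag}\Big(\frac{2p}{p+p'},\frac{2p'}{p+p'},0\Big),
$$
$$
B=\begin{pmatrix}B_0(p,p')&\Theta&V(p)\\-\Theta&B_0(p',p)&-V(p)\\-V(p')&V(p')&0\end{pmatrix},\qquad V(p)=\frac{p\,U(p)}{E(p)+m}.
$$

Expand each block of $B$ in the monomials $(\rho/p)^l(\rho/p')^{l'}$, with $l,l'\ge0$. From now on $B$ denotes the matrix of these coefficients. Cauchy's estimate on the torus $|1/p|=2/\rho$, $|1/p'|=3/2\rho$ gives
$$
|B_{ll'}|\le c\,e^{2\rho|x|}(2/3)^{l+l'}. \tag{17}
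$$

Let $M_{ll'}(u)$ be $\rho^{l+l'}$ times the coefficient of $\xi^l\xi'^{l'}$ in $\mathcal M$, and define $M^\infty$ in the same way. These entries obey (15) and (16). The identity
$$
\sum_{p,p'}\Big(\frac\rho p\Big)^l\big[(1+\mathsf b\mathsf T)^{-1}\mathsf b\big]_{pp'}\Big(\frac\rho{p'}\Big)^{l'}=M_{ll'}(u)
$$
holds in the first block, and its transpose at argument $-v$ holds in the second. We factor out $\det(1+\mathsf b\mathsf T)$, which is given by (12), and use $\det(1+PQ)=\det(1+QP)$. The result is
$$
C=\gamma(u)\gamma(v)\,D\big[M(u),M(-v)\big],\qquad \gamma(u)=\Big(2\cosh\frac u2\Big)^{-1/8}, \tag{18}
$$
$$
D[X,X']=\mathcal A\,e^{-x(\mathcal E-1/8)}\det\Big(1+B\,\operatorname{diag}(X,X'^T,a_0)\Big).
$$
Changing $\rho$ only conjugates the matrix, so (18) does not depend on $\rho$.

Let $L=2+|u|+|v|$, and suppose the entries of $X$ and $X'$ are at most $cL^3e^{2\rho L}$. By (17), the entries in row $l$ of $B\operatorname{diag}(X,X'^T,a_0)$ are at most $\Omega\,(2/3)^l$, with $\ln\Omega\le c(\rho L+\ln L)$. After conjugation by the diagonal matrix $(2/3)^{l/2}$, that row has Euclidean norm at most $c\,\Omega\,(2/3)^{l/2}$. Hadamard's inequality bounds the determinant by $\prod_l(1+c\,\Omega\,(2/3)^{l/2})^3$. Hence
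$$
|D[X,X']|\le\exp\big[c(\rho L+\ln L)^2\big]\qquad\text{for }|m|\le\rho/8. \tag{19}
$$

The convergence is locally uniform. Thus (18), derived for $-u$ and $v$ large, continues $C$ holomorphically to $|\operatorname{Im}u|,|\operatorname{Im}v|<\pi$ and $|m|<\frac1{64}$. This domain includes the interior of the light cone. In particular (10) holds throughout it.

Apply Cauchy's estimate in $m$ with $\rho=\min(\frac18,\sqrt n/L)$. Any function of $m$ that obeys (19) for every $\rho$ has $n$-th Taylor coefficient bounded by
$$
\mathcal G_n(L)=c^{n+1}\big(1+L/\sqrt n\big)^n\,e^{c\ln^2L}. \tag{20}
$$
For $n=0$ take $\rho=1/8L$ and omit the middle factor.

## V. SMOOTHNESS OF THE CROSSOVER

The bound (19) gives exponential decay of $C$ only for $L\le\delta/|m|^2$. For real $m$ we need decay at all times.

### A. Decay at real mass

Fix $m_1$ and let $0<m\le m_1$. The matrix $K$ of (8) has the same Fredholm determinant as the Hankel operator on $L^2(0,\infty)$ with kernel $h(s+s')$, where $h(s)=\sum_n2\zeta_na_ne^{-\zeta_ns}$. We call this operator $K$ as well. It is a regular version of the inverse scattering kernel of Ref. [5].

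Put $E=\frac12(\zeta+m^2/\zeta)$ and $p=\frac12(\zeta-m^2/\zeta)$. The terms of $h(s)$ are the residues in $\operatorname{Re}\zeta>0$ of
$$
r(\zeta)\,e^{-xE+tp-\zeta s},\qquad r(\zeta)=\frac{\pi(E+m)W(E)}{\sin\pi p}.
$$
The numerator of $r$ is bounded in this half-plane. For $x>|t|$ the integrals over large and small semicircles through half-integer $p$ therefore tend to zero. With $\zeta=-i\lambda$ we get
$$
h(s)=\int\frac{d\lambda}{2\pi}\,\varrho(\lambda)e^{i\lambda s},\qquad \varrho(\lambda)=-r(-i\lambda)\exp\Big(-\frac{iu\lambda}2-\frac{ivm^2}{2\lambda}\Big). \tag{21}
$$

Let $\epsilon=\frac12(\lambda+m^2/\lambda)$. The product formula gives $|\pi(E+m)W(E)|=\tanh\pi|\epsilon|$ on this contour, so
$$
|\varrho|=\operatorname{sech}\pi\epsilon .
$$
Thus $\varrho$ is a Schwartz function, analytic in $x$ and $t$ near their real values. The operator $K$ is trace class, and (8) holds with (21) for all real $x,t$. Moreover $h$ is real, so $K$ is self-adjoint, and $\|K\|\le\sup|\varrho|<1$.

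Since $\ln(1+y)\le y-y^2/4$ for $|y|<1$,
$$
0<\det(1\pm K)\le\exp\Big(|\operatorname{Tr}K|-\frac14\operatorname{Tr}K^2\Big). \tag{22}
$$
The two traces satisfy
$$
|\operatorname{Tr}K|\le\int\frac{|\varrho|\,d\lambda}{4\pi|\lambda|}\le c\ln(2+1/m),\qquad \operatorname{Tr}K^2=\int_0^\infty s\,h(s)^2\,ds .
$$

By symmetry take $x,t\ge0$. For $x\ge t/2$, the factor $e^{-x\mathcal E}$ supplies exponential decay.

For $x\le t/2$, choose a smooth bump function $\beta(\lambda)\ge0$ supported in $[4m_1+1,4m_1+2]$. Let $f$ be given by (21) with $\beta\varrho$ in place of $\varrho$. On this support $u/2-vm^2/2\lambda^2\ge t/5$, and $r$ is bounded in $C^1$ uniformly in $m$. One integration by parts gives $|f(s)|\le c/(t+|s|)$ for $s\le t/10$. The $L^2$ norms of $h$ and $f$ are bounded uniformly, so Plancherel's theorem yields
$$
\delta\le\int\frac{d\lambda}{2\pi}\,\beta|\varrho|^2=\int h\bar f\,ds\le c\Big(\int_{t/10}^\infty h^2\,ds\Big)^{1/2}+ct^{-1/2}.
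$$
Hence $\operatorname{Tr}K^2\ge\delta t-c$. By (22), $|C(\pm m)|\le c(2+1/m)^ce^{-\delta L}$.

For $L\ge\delta/m^2$, the power of $1/m$ is absorbed by reducing the decay rate. For $L\le\delta/m^2$ and small $m$, we use (18) and (19) with $\rho=8m$ instead. Together these give
$$
|C(x,t)|\le ce^{-\delta L}\qquad\text{uniformly for real }|m|\le m_1. \tag{23}
$$

### B. Proof of (A)

We use the two-constants theorem [15] in the following form. Let $f$ be holomorphic on a disc of radius $r$ with real center. Suppose $|f|\le e^P$ on the disc and $|f|\le e^{-Q}$ on its real diameter. Then
$$
\ln|f|\le-Q+c(P+Q)|\operatorname{Im}m|/r
$$
on the concentric disc of half the radius.

*Near $m=0$.* By (19) and (23) we may take $P=cL^2$ and $Q=\delta L-c$. So $|C|\le ce^{-\delta L/2}$ when $|\operatorname{Im}m|\le1/cL$. Cauchy's estimate gives
$$
|\partial_m^nC|\le n!\,(cL)^ne^{-\delta L/2}
$$
for small real $m$ and $n\ge1$. We may therefore differentiate (4) under the integral any number of times. Thus $S$ is smooth, and $S_n$ is the Fourier transform of the Taylor coefficient $C_n$.

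*Near $m_*\ne0$.* Since $C(\pm m)=\frac12(F_+\pm F_-)$, take $m_*>0$. Hold $mx$, $mt$ and $\lambda/m$ fixed and real, so that the exponential in $\varrho$ does not depend on $m$. The factor $r$ is holomorphic in $m$ near $m_*$. It stays uniformly Schwartz, because $W$ grows at most as a power of $E$ near the imaginary axis. Hence
$$
|\operatorname{Tr}K|\le c,\qquad \|K\|_{\rm HS}^2\le\|h\|_2\,\|sh\|_2\le cL .
$$
The inequality $|\det(1\pm K)|\le\exp(|\operatorname{Tr}K|+\frac12\|K\|^2_{\rm HS})$ now allows $P=cL$. So $C$ decays exponentially for all $m$ in a fixed complex neighborhood of $m_*$. In the rescaled variables the Fourier integral for $S$ converges uniformly on a smaller neighborhood, and $S$ is analytic at $m_*$.

*The static susceptibility.* Let $m$ be small and complex, and $t=i\tau$. For $|x|\le1$, (18) and (19) bound $C$ by the integrable function $c|\gamma(u)\gamma(v)|$. For $|x|\ge1$, Hadamard's inequality applied to (7) gives $|C|\le ce^{-|x|/16}$. So $\chi(k,0)$ is holomorphic near $m=0$. Since $S_0(0,0)>0$, the statement about $\Gamma_R$ follows from (4).

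## VI. THE FIRST TWO CORRECTIONS

### A. The correlator

Label a term of (5) by $I'=I\setminus\{0\}$, and put
$$
\varsigma=(-1)^{|I'|},\qquad s=\sum_{n\in I'}\frac1{|n|},\qquad X=\frac x2+2\ln2+s .
$$
The mode $n=0$ is present when $\varsigma=-1$. It then contributes $W(m)e^{-mx}$ and replaces each factor $E_n+m$ by $E_n-m$.

Up to errors $O(m^3)$, and for $n,n'\neq0$,
$$
\mathcal E=\tfrac18-\tfrac12m+m^2\ln2,\qquad \ln\frac{\mathcal A}{\mathcal A_0}=2m\ln2-2m^2\ln^22,\qquad \ln W(m)=-4m\ln2,
$$
$$
\ln\frac{W(E_n)}{W_0(|n|)}=-\frac{2m^2\ln2}{|n|},\qquad \ln\frac{E_n+E_{n'}}{|n|+|n'|}=\frac{m^2}{2|nn'|},
$$
where $\mathcal A_0=\mathcal A(0)$. Collecting these, the ratio of the term to its value at $m=0$ is
$$
\exp\Big[\varsigma Xm-\frac{m^2}2\Big(X^2-\frac{x^2}4\Big)+O(m^3)\Big]=1+\varsigma Xm+\frac{m^2x^2}8+O(m^3).
$$
The second-order correction is thus the same for every term.

At first order the sum factorizes into the two chiralities. The sign $\varsigma$ turns $\det(1+K^0)$ into $\det(1-K^0)$. Inserting the part of $s$ that belongs to one chirality produces a further factor
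$$
w(u)=-\operatorname{Tr}\big[Z^{-1}K^0(1-K^0)^{-1}\big]=-\tilde g^T(1-K^0)^{-1}\tilde g .
$$
Differentiating, and using (9) and (12), we find $\partial_uw=\frac14(1-\phi^{-2})$.

Legendre's relation reads $\partial_u[\phi(-u)/\phi(u)]=-1/(\pi\phi(u)^2)$. As $u\to-\infty$ we have $w\to0$ and $\pi\phi(-u)+u\to4\ln2$. Therefore
$$
w(u)=\frac\pi4\frac{\phi(-u)}{\phi(u)}+\frac u4-\ln2 .
$$
The relative first-order correction is $\phi(u)\phi(-v)\,[\frac x2+2\ln2+w(u)+w(-v)]$. The linear terms cancel, and
$$
C=\mathcal A_0\gamma(u)\gamma(v)\Big\{1+\frac{\pi m}4\big[\phi(u)\phi(v)+\phi(-u)\phi(-v)\big]+\frac{m^2x^2}8+O(m^3)\Big\}. \tag{24}
$$
By Section IV this holds inside the light cone too. As a check, it is even in $x$, which is not visible in (5).

In the variable $z$, $\gamma\,du=[z(1-z)]^{-15/16}dz$. Euler's beta integral then gives the Fourier transforms
$$
\hat\gamma(\alpha)=\frac{|\Gamma(\frac1{16}+i\alpha)|^2}{\Gamma(\frac18)},\qquad \widehat{\gamma\phi}(\alpha)=\hat\gamma(\alpha)\Lambda(\alpha).
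$$
This proves (1), with $S_0=\frac12\mathcal A_0\hat\gamma(\alpha)\hat\gamma(\alpha')$. At $\alpha=0$, Watson's summation theorem [13] gives (3).

### B. The relaxation rate

It remains to expand $\chi(0,0)$. For each of the explicit terms in (24), deform the $\tau$ integral in (4) into
$$
i\int_0^\infty dt\,\big[C(x,t+i\pi)-C(x,t-i\pi)\big].
$$
At order zero this gives the result of Ref. [1] in the form
$$
\chi_0(k,0)=\frac{2\,|\sin\pi(\frac1{16}+\frac{ik}2)|^2}{\sin\frac\pi8}\,S_0(k,0).
$$
At second order $\chi_2=-\frac18\partial_k^2\chi_0$. Hence, at $k=\omega=0$,
$$
\frac{\chi_2}{\chi_0}-\frac{S_2}{S_0}=-\frac{\pi^2}{16\sin^2\frac\pi{16}}. \tag{25}
$$

At first order write $C_1=\frac\pi4\mathcal A_0\,\mathbf f(u)^T\mathbf f(v)$, with $\mathbf f=\gamma(u)\,(\phi(u),\phi(-u))^T$. For $\operatorname{Re}u<0$, both $\phi(u)$ and $\phi(-u)+u\phi(u)/\pi$ are single-valued functions of $e^u$. It follows that $\mathbf f(u+i\pi)=\mathsf M_\pm\mathbf f(u-i\pi)$ for $\pm u>0$, where
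$$
\mathsf M_-=e^{i\pi/8}\begin{pmatrix}1&0\\-2i&1\end{pmatrix},\qquad \mathsf M_+=e^{-i\pi/8}\begin{pmatrix}1&2i\\0&1\end{pmatrix}.
$$
Since $\mathsf M_-^T\mathsf M_+=1$, the commutator vanishes outside the light cone. With $\mathbf j=\int_0^\infty\mathbf f(u-i\pi)\,du$, what remains is
$$
\chi_1=\frac\pi4\mathcal A_0\operatorname{Im}(\mathbf j^T\mathbf j).
$$

The integral of $\mathbf f$ along the real axis is $\hat\gamma(0)\Lambda\,(1,1)^T$. We evaluate it again along each of the lines $\operatorname{Im}u=\pm\pi$ and eliminate the contribution of the negative half-line. This gives
$$
(\mathsf M_+-\mathsf M_-)\,\mathbf j=\hat\gamma(0)\Lambda\,(1-\mathsf M_-)(1,1)^T .
$$
The determinant of $\mathsf M_+-\mathsf M_-$ is $4\cos^2\frac\pi8\neq0$, and the solution is
$$
\mathbf j=\frac{\hat\gamma(0)\Lambda}{1+\sin\frac\pi8}\,(1+a,\ a)^T,\qquad a=e^{i\pi/16}\sin\frac\pi{16}.
$$
Therefore, at $k=\omega=0$,
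$$
\frac{\chi_1}{\chi_0}=\frac{\pi\Lambda^2}2\,\frac{\sin\frac\pi8}{1+\sin\frac\pi8},\qquad \frac{S_1}{S_0}=\frac{\pi\Lambda^2}2. \tag{26}
$$
Inserting (25) and (26) into (4), with $m=G/2\pi T$, gives (2). This proves (B).

As a check, (26) gives $\chi_1/\chi_0\approx5.38$. The dominant term $I=\emptyset$ of (5) alone gives $4+2\ln2\approx5.39$.

## VII. LARGE ORDERS

The argument has three steps. We first isolate the part of $C$ that survives deep inside the light cone. We then show that it grows as a Gaussian at complex arguments. Finally we show that this growth is incompatible with small coefficients $S_n$.

### A. The late-time polynomials

Define
$$
\Pi(u,v;m)=D[M^\infty(u),0]=\sum_nP_n(u,v)\,m^n .
$$
It is entire in $u$ and $v$ and obeys (19), so $|P_n|\le\mathcal G_n(L)$. Taking $\rho=8|m|$ in (17) shows that, at any fixed $\rho$, $B_{ll'}=O(m^{l+l'})$. Only finitely many entries thus contribute at each order in $m$, and each $P_n$ is a polynomial.

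Let $\theta$ be the step function. In (18), let $\mathsf Q_u$ denote the replacement of $\gamma(u)$ by $\theta(u)e^{-u/16}$ and of $M(u)$ by $M^\infty(u)$. Let $\mathsf Q_v$ denote the replacement of $\gamma(v)$ by $\theta(v)e^{-v/16}$ and of $M(-v)$ by 0. Then
$$
C=\mathsf Q_u\mathsf Q_vC+(1-\mathsf Q_u)\mathsf Q_vC+\mathsf Q_u(1-\mathsf Q_v)C+(1-\mathsf Q_u)(1-\mathsf Q_v)C. \tag{27}
$$
The first term is $\theta(u)\theta(v)e^{-(u+v)/16}\,\Pi$. Each term is bounded by a constant times the right side of (19), multiplied by one weight for $u$ and one for $v$. The weights for $u$ are as follows, and those for $v$ are the same.

- With $\mathsf Q_u$, the term is $\theta(u)e^{-u/16}$ times an entire function of $u$. The bound on that function holds for complex $u$.
- With $1-\mathsf Q_u$, the weight is $e^{u/16}$ for $u<0$ and $e^{-u/2}$ for $u>0$.

To obtain the last weight, replace $M$ by $M^\infty+\eta e^{u/2}(M-M^\infty)$, and interpolate $\gamma$ linearly in the same way. By (15) and (16), the bound (19) holds for $|\eta|\le1$. Schwarz's lemma at $\eta=e^{-u/2}$ gives the claim. For the fourth term, apply this in both variables.

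Consequently $e^{(u+v)/16}C_n-P_n$ is exponentially small as $u,v\to+\infty$ at comparable rates. The same estimate holds in strips about the real axes, so it holds for derivatives too.

A polynomial that tends to zero in this sector vanishes identically. Each $P_n$ is therefore real and symmetric in $u$ and $v$, because $C_n$ is. Equation (10) is unchanged when $F_\pm$ are multiplied by the exponential of a linear function. It is therefore also satisfied by
$$
\Pi_\pm=\Pi(m)\pm\Pi(-m).
$$

Now take the Fourier transform of (27) at order $m^n$. Let
$$
\mathcal U=\{\alpha:\ -\tfrac12<\operatorname{Im}\alpha<\tfrac1{16},\ \alpha\ne-\tfrac i{16}\}.
$$
An integral with $1-\mathsf Q_u$ converges throughout this strip, including at $\alpha=-i/16$. An integral with $\mathsf Q_u$ continues to every $\alpha\ne-i/16$ by rotating the ray of integration, since $\mathcal G_n$ grows more slowly than any exponential of $L$.

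For each $\delta>0$ we have $\iint e^{-\delta L}\,\mathcal G_n\,du\,dv\le c^{n+1}\sqrt{n!}$. So $S_n$ is holomorphic on $\mathcal U\times\mathcal U$, and on every compact subset
$$
|S_n|\le c^{n+1}\sqrt{n!}. \tag{28}
$$
This proves the first half of (C).

Only the first term of (27) is singular in both variables. Integrating over the circles $|\alpha+\frac i{16}|=|\alpha'+\frac i{16}|=\frac1{16}$ therefore recovers it:
$$
P_n(u,v)=2\oint\frac{d\alpha}{2\pi}\oint\frac{d\alpha'}{2\pi}\,e^{-i(\alpha+i/16)u-i(\alpha'+i/16)v}\,S_n . \tag{29}
$$

### B. Gaussian growth

Put $m=i\mu$ with $\mu$ real and small, and $v=\bar u$. This corresponds to real time and imaginary distance. Each $P_n(u,\bar u)$ is real, so $\Pi_+$ is real and $\Pi_-$ is purely imaginary. Wherever $\Pi_+\ne0$, equation (10) becomes
$$
\partial_u\partial_{\bar u}\ln|\Pi_+|=\frac{\mu^2}{16}\left(1+\frac{|\Pi_-|^2}{\Pi_+^2}\right)\ge\frac{\mu^2}{16}.
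$$
At the zeros of $\Pi_+$ the logarithm is $-\infty$, and the sub-mean value inequality holds trivially. Hence $\ln|\Pi_+|-\mu^2|u|^2/16$ is subharmonic on the whole plane.

As $\mu\to0$, $\Pi_+(0,0;i\mu)\to2\mathcal A_0$. The maximum principle therefore gives, for small $\mu$ and every $r$,
$$
\max_{|u|=r}|\Pi_+(u,\bar u;i\mu)|\ge\mathcal A_0\,e^{\mu^2r^2/16}. \tag{30}
$$

### C. Proof of divergence

Suppose the second half of (C) is false. Then
$$
\psi_n=\frac1n\ln\frac{|S_n|}{\sqrt{n!}}
$$
tends to $-\infty$ on a set of real $(\alpha,\alpha')$ of positive measure. The $\psi_n$ are plurisubharmonic on $\mathcal U\times\mathcal U$. By (28) they are locally uniformly bounded above.

In one variable, such a sequence that tends to $-\infty$ on a real set of positive length does so everywhere in the connected domain $\mathcal U$. This follows from Egorov's theorem and the two-constants theorem [15]. By Fubini's theorem we can apply this first in $\alpha$ and then in $\alpha'$. Thus $\psi_n\to-\infty$ on all of $\mathcal U\times\mathcal U$, and by Hartogs's lemma [15] the convergence is locally uniform.

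From (29), for every $\varepsilon>0$ there is then a constant $c_\varepsilon$ such that
$$
|P_n(u,v)|\le c_\varepsilon(\varepsilon\sqrt n)^n\,e^{(|u|+|v|)/16} \tag{31}
$$
for all $n$ and all complex $u,v$.

Take $|u|=|v|=r=4/\mu^2$, so that $L\le12/\mu^2$. Split the series for $\Pi$ at $n=A/\mu^2$, where $A$ is a constant.

- For $n>A/\mu^2$, (20) gives $|P_n|\mu^n\le c\,(c\mu+12c/\sqrt A)^ne^{c\ln^2L}$. Fix $A$ so large that this is at most $c\,2^{-n}e^{c\ln^2L}$ for all small $\mu$.
- For $n\le A/\mu^2$, use (31) with $\varepsilon=1/(2\sqrt A)$. This gives $|P_n|\mu^n\le c_\varepsilon2^{-n}e^{r/8}$.

Summing, $|\Pi_+|\le ce^{r/8}$ with $c$ independent of $\mu$. But (30) requires $\max|\Pi_+|\ge\mathcal A_0e^{r/4}$. As $\mu\to0$ we have $r\to\infty$, and this is a contradiction. The proof of (C) is complete.

## VIII. CONCLUSIONS

The exact quantum-critical dynamics of the Ising chain at $G=0$ extends to an expansion in $G/T$ to all orders. Its first two terms, and those of the relaxation rate, are given in closed form by (1) and (2). The observables of the region $|G|\ll T$ fall into two classes.

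*(i) Static quantities.* The correlation length [2] and the static susceptibility are analytic across $G=0$. They are controlled by the series (5), in which only the single mode $n=0$ is sensitive to the sign of $G$.

*(ii) The absorption at real frequency.* This is smooth, but it has an essential singularity at $G=0$ for almost every $k$ and $\omega$. The singularity comes from late times inside the light cone, where (5) does not apply. The principle of analytic continuation in the coupling [2] therefore does not extend to the dynamic scaling function. In practice the effect is weak. The bound (28) on the terms of the series is smallest at $n\sim(T/G)^2$, where it is exponentially small in $(T/G)^2$.

Some questions remain open.

- Does the series for $\Gamma_R$ diverge? I expect that it does, but the argument of Section VII cannot exclude a cancellation at a prescribed point such as $k=\omega=0$.
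- The results concern the continuum theory. It would be interesting to prove the same singularity for the lattice chain.
- Our proof relies on (10), and hence on integrability. Whether the singularity survives a perturbation that breaks integrability, or has a counterpart in the two-dimensional rotor model, is not addressed here.
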